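# A Dichotomy and a Smaller Kernel for Component Order Connectivity via Elimination Distance to Caterpillars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Component Order Connectivity (COC) asks whether at most $k$ vertices can be removed from a graph so that no remaining component has more than $d$ vertices. Greilhuber & Sharma [*MFCS* 2026] gave a kernel with $O(d^7|M|^3+d^6|M|^4)$ vertices, where $M$ is a modulator to pathwidth one, that is, to a caterpillar forest. We strengthen this theorem in two directions.

First, we determine how far it extends. Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. For fixed $d\ge2$ and a minor-closed class $\mathcal G$, there is a polynomial kernel parameterized by the distance to $\mathcal G$ if and only if $\mathcal G$ has bounded elimination distance to caterpillar forests. These are exactly the minor-closed classes with bounded minimal $d$-blocking sets, which proves a conjecture of Greilhuber & Sharma.

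Second, for modulators to pathwidth one we lower the number of vertices to $O(d^5|M|^2(d+|M|)^{1/2+\varepsilon})$. For fixed $d$, the exponent thus drops from $4$ to $5/2+\varepsilon$.

## 1 Introduction

**Vertex cover.** A *modulator* of a graph $G$ to a class $\mathcal G$ is a set $M$ with $G-M\in\mathcal G$. Jansen & Bodlaender [14] showed that Vertex Cover has a kernel with $O(|M|^3)$ vertices when $\mathcal G$ is the class of forests. Many other classes were studied afterwards, until Bougeret, Jansen & Sau [3] settled all minor-closed ones: a polynomial kernel exists exactly when $\mathcal G$ has bounded bridge-depth. (All lower bounds in this paper assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.)

**Component order connectivity.** Call $S\subseteq V(G)$ a *solution* if every component of $G-S$ has at most $d$ vertices. COC asks for a solution of size at most $k$. We write $d$-COC when $d$ is fixed, so $1$-COC is Vertex Cover.

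For $d\ge2$, the distance to forests no longer gives a polynomial kernel [8, 10]. On the positive side, Jansen & Pieterse [15] handle modulators to bounded treedepth. Greilhuber & Sharma [11] handle modulators to caterpillar forests, with $O(d^7|M|^3+d^6|M|^4)$ vertices, and deduce a polynomial kernel when cycles are also allowed as components.

A vertex set is *$d$-blocking* if no minimum solution contains it. Let $\mathrm{mbs}_d(\mathcal G)$ be the supremum of the sizes of inclusion-minimal $d$-blocking sets in graphs of $\mathcal G$. Greilhuber & Sharma [11, Section 1.2] conjecture that, for minor-closed $\mathcal G$, a polynomial kernel exists if and only if $\mathrm{mbs}_d(\mathcal G)$ is finite. They also point out that the structural parameter behind such a dichotomy is unknown.

**Our main results.** The parameter turns out to be the *elimination distance* [5] to caterpillar forests, denoted $\mathrm{ed}(G)$. It is $0$ for a caterpillar forest. For any other graph, it is $1+\min_v\mathrm{ed}(G-v)$ if $G$ is connected, and the maximum over the components if not.

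There are two obstructions. The comb $\mathrm{Comb}_t$ is a path on $t$ vertices with a further two-vertex path hanging from each of them. The triangle path $\mathrm{Tri}_t$ consists of $t$ disjoint triangles $a_ib_ix_i$ and the edges $b_ia_{i+1}$.

> **Main Theorem 1.** Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. For every $d\ge2$ and every minor-closed class $\mathcal G$, the following are equivalent.
> 1. $d$-COC/dist-to-$\mathcal G$ admits a polynomial kernel.
> 2. $\mathrm{mbs}_d(\mathcal G)$ is finite.
> 3. For some $t$, neither $\mathrm{Comb}_t$ nor $\mathrm{Tri}_t$ is in $\mathcal G$.
> 4. $\mathrm{ed}$ is bounded on $\mathcal G$.

The complexity assumption is needed only to derive the other items from item 1. Since the case $d=1$ of the conjecture follows from [3], the conjecture holds in full. New tractable classes include the disjoint unions of subdivided stars, of fans, and of subdivisions of a fixed graph.

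Our second result improves the kernel of [11] in its own setting, in both parameters. Section 8 defines the problems formally.

> **Main Theorem 2.** For every $\varepsilon>0$, COC/$d$+pw-1 admits a kernel with $O(d^5|M|^2(d+|M|)^{1/2+\varepsilon})$ vertices that does not change $d$. In particular, for each $d\ge1$, $d$-COC/pw-1 admits a kernel with $O(|M|^{5/2+\varepsilon})$ vertices.

Even for $d=1$, the best earlier bound we know is the cubic one implied by [14]. As in [11], the bound counts vertices. Our last step trades vertices for edges, so we do not claim an encoding with $O(|M|^{5/2+\varepsilon})$ bits. Before that step, the instance has $O(|M|^4)$ edges for fixed $d$.

**Minor deletion problems.** The problem $d$-COC is $\mathcal F$-Minor Deletion for the family $\mathcal F$ of connected graphs on $d+1$ vertices. Dekker & Jansen [7] and Bougeret, Brandwein & Sau [2] prove dichotomies for other families $\mathcal F$. There the dividing line is bounded elimination distance to $\mathcal F$-minor-free graphs. The case $\mathcal F=\{P_3\}$ was left open in [2], and Main Theorem 1 with $d=2$ settles it. Ghazy, Greilhuber & Hartmann [9] recently showed that the analogue of the equivalence of items 1 and 2 fails for $\mathcal F=\{K_3\}$.

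**Technical challenges.** For Vertex Cover, keeping a vertex forces all its neighbors into the solution. For $d\ge2$, up to $d-1$ neighbors may survive, and they may lie anywhere on a long caterpillar. Both theorems require a way to handle these exceptions without knowing where they occur.

### 1.1 Further Results

**On $d$ in the parameter.** We also characterize when the kernel can be polynomial in $d+|M|$. The dividing line differs from that of Main Theorem 1.

**Theorem 1.1.** *Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, and let $\mathcal G$ be minor-closed and closed under disjoint union. Then COC/$d$+dist-to-$\mathcal G$ admits a polynomial kernel if and only if $\sup_d\mathrm{mbs}_d(\mathcal G)$ is finite. This condition fails for forests of subdivided stars, although they have $\mathrm{ed}\le1$.*

### 1.2 Outlook

It would be useful to describe the classes of Theorem 1.1 by excluded minors. We also have no lower bound matching the exponent $5/2$, and the optimal bit size for pathwidth-one modulators remains open.

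## 2 Technical Overview

**Clean parts and patching.** Let $A$ be a small vertex set. A minimum solution is optimal on almost all parts of $G-A$. In almost all parts it also contains every neighbor of the surviving vertices of $A$. We call a part with both properties *clean*. If one solution is clean on a stretch of a caterpillar and shares a vertex with another solution at each end, then this stretch can be copied into the other solution. This *patching* step abstracts an exchange argument from [11, Section 6].

**The dichotomy.** For each element $x$ of a minimal blocking set $X$, some minimum solution contains $X\setminus\{x\}$. If $X$ is large and $\mathrm{ed}$ is small, two of these solutions can be patched into one containing $X$, which is impossible. The resulting bound on blocking sets lets us remove one level of the elimination process at a time, as in [4, 15]. For the converse, we show that large $\mathrm{ed}$ forces a long comb or triangle path, and that both have minors with large minimal blocking sets.

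**The smaller kernel.** Patching shows that all but $O(|M|^4)$ edges leaving $M$ are irrelevant, for fixed $d$. We then cut the caterpillar into about $|M|^{5/2}$ cells of size about $|M|^{3/2}$. A clean cell needs only constantly many vertices in the kernel. At most $d|M|$ cells are not clean, and one shared gadget verifies them all. The contents of the cells are stored in the *edges* of the kernel, and an expander routes the required cells to the gadget.

## 3 Preliminaries

**Graphs.** Graphs are finite and simple, and we identify a vertex set with the subgraph it induces. We write $\mathrm{OPT}(G)$ for the minimum size of a solution, and omit $d$ from "$d$-blocking". The empty set is never blocking. A set $X$ is blocking in $G$ if and only if $|X|+\mathrm{OPT}(G-X)>\mathrm{OPT}(G)$. On graphs of bounded treewidth, standard dynamic programming computes $\mathrm{OPT}$ in polynomial time, even when $d$ is part of the input.

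The definition of $\mathrm{ed}$ gives $\mathrm{tw}(G)\le\mathrm{ed}(G)+1$ and $\mathrm{ed}(G)\le|Z|+\mathrm{ed}(G-Z)$. For fixed $\eta$, it also gives a polynomial-time test for $\mathrm{ed}(G)\le\eta$.

**Caterpillars.** A caterpillar consists of a path, its *spine*, and *pendants* of degree one attached to the spine. We order the spine from left to right. Repeatedly cut off the shortest initial part of the spine that, with its pendants, has at least $d+1$ vertices. This yields *segments* $B_1,\dots,B_n$ and a *remainder* with at most $d$ vertices. The segments form the solution-tight packing of [11].

For an interval $J$, let $B_J=\bigcup_{i\in J}B_i$. Every solution meets every segment, and the last spine vertices of the segments form a solution. Hence the caterpillar has optimum $n$, and $\mathrm{OPT}(B_J)=|J|$. A minimum solution of $B_J$ has exactly one vertex in each segment, so it restricts to a minimum solution of every subinterval.

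**Lemma 3.1** ([11, Theorem 5.2]). *For every $d$, minimal blocking sets of caterpillar forests have size at most two.*

**Kernelization.** A kernel is a polynomial-time reduction from a problem to itself whose output size is bounded in terms of the parameter. A compression may reduce to any problem. The whole vertex set of an output graph can always serve as its modulator.

**Lemma 3.2** ([10, Theorem 4]; in this form [9, Theorem 1.1]). *Suppose $H$ has a minimal $d$-blocking set of size $b\ge3$, and $\mathcal G$ contains all disjoint unions of copies of $H$. Then $d$-COC/dist-to-$\mathcal G$ has no compression of size $O(|M|^{b-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

## 4 Reducing the Number of Connected Components

Let $A\subseteq V(G)$. A family of disjoint subsets of $V(G)\setminus A$ is *tight* if their optima sum to $\mathrm{OPT}(G-A)$. The components of $G-A$ form a tight family. It stays tight when a caterpillar is replaced by its segments and its remainder.

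The *excess* of a solution $S$ on a member $P$ is $|S\cap P|-\mathrm{OPT}(P)\ge0$. We call $P$ *clean* for $S$ if the excess is zero and $N(A\setminus S)\cap P\subseteq S$. Otherwise $P$ is *dirty*.

**Lemma 4.1.** *For a tight family and a minimum solution $S$ of $G$, the total excess is at most $|A|$, and at most $d|A|$ members are dirty.*

*Proof.* The first claim follows from $|S|\le|A|+\mathrm{OPT}(G-A)$. Each vertex of $A\setminus S$ has at most $d-1$ neighbors outside $S$. This accounts for at most $(d-1)|A|$ further dirty members. ∎

The next rule is a simple form of the component reductions of [11, 13, 14], whose sharper bounds we do not need. Given $b$, a *chunk* is a nonempty subset of $M$ of size at most $b$.

**Reduction Rule 1.** For each chunk $Y$, mark $d|M|+1$ components $C$ of $G-M$ in which $N(Y)\cap C$ is blocking, or all of them if there are fewer. Delete each unmarked component $C$ and decrease $k$ by $\mathrm{OPT}(C)$.

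**Lemma 4.2.** *If minimal blocking sets of the components of $G-M$ have size at most $b$, then Reduction Rule 1 is safe. It leaves at most $(d|M|+1)|M|^b$ components.*

*Proof.* The count is immediate. A solution of $G$ spends at least $\mathrm{OPT}(C)$ on each deleted component $C$, which gives the forward direction.

Conversely, let $S$ be a minimum solution of the reduced graph, and let $C$ be a deleted component. Suppose $N(M\setminus S)\cap C$ is blocking in $C$. It has a blocking subset of size at most $b$, so $N(Y)\cap C$ is blocking for some chunk $Y\subseteq M\setminus S$. As $C$ is unmarked, $Y$ marked $d|M|+1$ components. All of them are dirty for $S$, contradicting Lemma 4.1.

Hence each deleted $C$ has a minimum solution containing $N(M\setminus S)\cap C$. Adding these to $S$ gives a solution of $G$. ∎

**Lemma 4.3.** *Fix $\eta$, $b$, and a hereditary class $\mathcal G$ on which $\mathrm{ed}\le\eta$. Instances with $G-M\in\mathcal G$ and $\mathrm{mbs}_d(\mathcal G)\le b$ can be reduced in polynomial time to equivalent instances with the same $d$ and $(d+|M|)^{O(1)}$ vertices. The exponents depend only on $\eta$ and $b$.*

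*Proof.* Apply Reduction Rule 1, which takes polynomial time because $\mathcal G$ has bounded treewidth. From each remaining component $H$ that is not a caterpillar, move a vertex $v$ with $\mathrm{ed}(H-v)<\mathrm{ed}(H)$ into $M$. The modulator grows polynomially, and $G-M$ stays in $\mathcal G$. After $\eta$ such rounds, $G-M$ is a caterpillar forest. Now apply the kernel of [11], or Main Theorem 2. ∎

## 5 Bounded Elimination Distance Gives Bounded Blocking Sets

We begin with the patching step, which is used again in Section 7.

**Lemma 5.1 (Patching).** *Let $F$ be a component of $G-A$ that is a caterpillar. Let $J=[i,j]$ be an interval of its segments with $j\ge i+2$, and put $U=B_{[i+1,j-1]}$. Let $S\subseteq V(G)$ be such that $S\setminus U$ is a solution of $G-U$ and $|S\cap U|\ge\mathrm{OPT}(U)$. Let $T$ be a minimum solution of $B_J$ with*

- (a) *$N(A\setminus S)\cap B_J\subseteq T$, and*
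- (b) *$T\cap(B_i\cup B_j)\subseteq S$.*

*Then $S'=(S\setminus U)\cup T$ is a solution of $G$, and $|S'|\le|S|$.*

*Proof.* By (b), the sets $S$ and $S'$ agree outside $U$. Since $|T\cap U|=\mathrm{OPT}(U)$, we get $|S'|\le|S|$. A component of $G-S'$ has at most $d$ vertices if it avoids $U$ or lies inside $B_J$. We show that there are no other components.

Otherwise, $G-S'$ has a path that starts in $U$ and has only its last vertex outside $B_J$. By (a), this vertex is not in $A$. So the path leaves $B_J$ along the spine, say to the left; the other case is symmetric. It then contains the first spine vertex $v$ of $B_{i+1}$ and all spine vertices of $B_i$. Thus the only vertex of $T$ in $B_i$ is a pendant. But now $(B_i\setminus T)\cup\{v\}$ is a connected subset of $B_J\setminus T$ with at least $d+1$ vertices, a contradiction. ∎

**Theorem 5.2.** *Let $d,\eta\ge1$ and $\Delta=2^\eta(d\eta+1)$. If $\mathrm{ed}(G)\le\eta$, then every minimal blocking set of $G$ has fewer than $5\Delta^{\eta+1}$ vertices.*

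*Proof.* Let $X$ be a minimal blocking set. For each $x\in X$, fix a minimum solution $S_x\supseteq X\setminus\{x\}$. In the two claims, $A$ is any set of at most $\eta$ vertices.

**Claim 5.3.** *$X$ meets at most $2^{|A|}(d|A|+1)\le\Delta$ components of $G-A$.*

*Proof.* Otherwise, by the pigeonhole principle, there are $d|A|+2$ vertices $x\in X$ in distinct components with the same set $S_x\cap A$. Let $y$ be one of them. By Lemma 4.1, another one, $x$, lies in a component $H$ that is clean for $S_y$.

Then $S_y\cap H$ is a minimum solution of $H$ containing $N(A\setminus S_x)\cap H$. So $(S_x\setminus H)\cup(S_y\cap H)$ is a minimum solution of $G$. It contains $X$ because $x\in H$ and $y\notin H$, a contradiction. ◁

**Claim 5.4.** *If a component $F$ of $G-A$ is a caterpillar, then $|X\cap F|\le4\Delta$.*

*Proof.* Use the tight family formed by the segments of $F$, its remainder, and the other components.

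Suppose $X$ meets more than $3\Delta$ segments. Then there are vertices $x_0,x_1,\dots,x_{3(d\eta+1)}\in X$, in distinct segments from left to right, with the same set $S_{x_i}\cap A$. For $1\le s\le d\eta+1$, let $J_s$ be the interval from the segment of $x_{3s-2}$ to that of $x_{3s}$. These intervals are disjoint. By Lemma 4.1, all segments of some $J_s$ are clean for $S_{x_0}$.

Put $T=S_{x_0}\cap B_{J_s}$ and $S=S_{x_{3s-1}}$. Then $T$ is a minimum solution of $B_{J_s}$ that satisfies (a). It contains $X\cap B_{J_s}$, since $x_0\notin B_{J_s}$. In particular, its vertices in the two end segments are $x_{3s-2}$ and $x_{3s}$. Both lie in $S$, so (b) holds. Lemma 5.1 now yields a minimum solution containing $X$, a contradiction.

So $X$ meets at most $3\Delta$ segments. Any $S_x$ misses only one vertex of $X$ and has total excess at most $\eta$. Hence $|X\cap F|\le3\Delta+\eta+1\le4\Delta$. ◁

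We prove the following by induction on $h$: if $H$ is a component of $G-A$ with $\mathrm{ed}(H)\le h$ and $|A|+h\le\eta$, then $|X\cap H|<5\Delta^{h+1}$.

For caterpillars this follows from Claim 5.4. Otherwise, choose $v$ with $\mathrm{ed}(H-v)\le h-1$. The components of $H-v$ are components of $G-(A\cup\{v\})$. Claim 5.3 and induction give
$$|X\cap H|\le1+\Delta(5\Delta^h-1)<5\Delta^{h+1}.$$
Finally, take $A=\emptyset$ and $h=\eta$. By Claim 5.3, $X$ lies in a single component of $G$, and the theorem follows. ∎

## 6 The Kernelization Dichotomy

### 6.1 Combs and Triangle Paths are Unavoidable

A *chain* is a sequence $W_1,\dots,W_\lambda$ of disjoint vertex sets such that each induces a connected graph that is not a caterpillar, and consecutive sets are joined by an edge. Let $\lambda(G)$ be the maximum length of a chain in $G$. Chains take the role of the necklaces of [3], and the induction in Lemma 6.2 follows the strategy of that paper.

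**Lemma 6.1.** *If $\lambda(G)\ge2t$, then $\mathrm{Comb}_t$ or $\mathrm{Tri}_t$ is a minor of $G$.*

*Proof.* Take a chain of length $2t$, and fix one edge between each two consecutive sets. Let $P_i$ be a shortest path in $W_i$ between the ends of the fixed edges in $W_i$. For the first and last set, $P_i$ is a single vertex. The paths $P_i$ and the fixed edges together form one path.

If $W_i-P_i$ has an edge, then by connectivity it has an edge $xy$ with $x$ adjacent to $P_i$. Contracting $P_i$ to a vertex turns $xy$ into a tooth of a comb.

Otherwise, $W_i-P_i$ is edgeless. Since $P_i$ is induced and $W_i$ is not a caterpillar, some $x\in W_i\setminus P_i$ has two neighbors on $P_i$. Contracting $P_i$ to a suitable edge gives a triangle with $x$.

One of these cases occurs at least $t$ times. Contracting the rest of the path gives the minor. ∎

**Lemma 6.2.** *If neither $\mathrm{Comb}_t$ nor $\mathrm{Tri}_t$ is a minor of $G$, then $\mathrm{ed}(G)\le6t^2$.*

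*Proof.* A graph that excludes a forest on $n$ vertices as a minor has pathwidth at most $n-2$ [1]. Hence $\mathrm{tw}(G)+1\le3t$. By Lemma 6.1, it suffices to show $\mathrm{ed}(G)\le3t\cdot\lambda(G)$. We use induction on $\lambda=\lambda(G)$ and may assume that $G$ is connected. If $\lambda=0$, then $G$ is a caterpillar.

Let $\lambda\ge1$, and suppose two chains $(W_i)$ and $(W'_j)$ of length $\lambda$ have disjoint unions. Take a shortest path between the unions, say from $W_i$ to $W'_j$. After reversing the chains if necessary, $i,j\ge(\lambda+1)/2$. Add the interior of the path to $W_i$. Then $W_1,\dots,W_i,W'_j,\dots,W'_1$ is a chain of length more than $\lambda$, which is impossible.

So the unions of the longest chains are connected and pairwise intersecting. By the Helly property of subtrees, one bag $Z$ of an optimal tree decomposition meets them all. Thus $\lambda(G-Z)<\lambda$, and $\mathrm{ed}(G)\le|Z|+\mathrm{ed}(G-Z)\le3t\lambda$. ∎

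### 6.2 Large Minimal Blocking Sets

Large minimal blocking sets are known in subdivided combs for $d\ge2$ [10], and in minors of triangle paths for $d=1$ [3]. We need them in minors of our two specific obstructions, for every $d\ge2$.

**Lemma 6.3.** *Let $d\ge2$, and let $\mathcal G$ be a minor-closed class that contains all graphs $\mathrm{Comb}_s$ or all graphs $\mathrm{Tri}_s$. For every $t$, there is a graph $H$ with a minimal blocking set of size at least $t$ such that $\mathcal G$ contains all disjoint unions of copies of $H$.*

*Proof.* We use three kinds of pieces. Each has a main path, whose first vertex is the *entry* and whose last vertex is the *exit*.

- $Q$ has main path $q,q'$ and $d-1$ pendants at $q'$.
- $R$ has main path $r,r'$ and $d-1$ pendants at $r$.
- In the comb case, $P$ has main path $w_1,\dots,w_{d-1}$ and two more vertices $x,y$, with edges $w_{d-1}x$ and $xy$. In the triangle case, $P$ has main path $w_1,\dots,w_{2d}$ and one more vertex $x$, adjacent to $w_d$ and $w_{d+1}$.

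A solution needs at least two vertices in the triangle version of $P$, and at least one in every other piece. Call this number the *cost* of the piece.

Form $H$ from the sequence
$$R_0,\ P_1,Q_1,R_1,\ \dots,\ P_t,Q_t,R_t$$
by joining each exit to the next entry. Let $K$ be the total cost, and let $X=\{r_0,x_1,\dots,x_t,r'_t\}$.

In $\mathrm{Comb}_s$ or $\mathrm{Tri}_s$, minor operations can turn any tooth or triangle into a pendant, or remove it. Contracting path edges collects pendants at one vertex, and deleting path edges separates copies. So all disjoint unions of copies of $H$ are in $\mathcal G$.

Given a set $S$, the *load* after a piece is the size of the component of its exit, once $S$ and all later pieces are deleted. It is $0$ if the exit is in $S$. Each choice in the table has size equal to the cost and creates no component with more than $d$ vertices. For $P$, we list the comb case first and the triangle case second.

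| Piece | Load before | Choice | Load after |
|---|---|---|---|
| $P$ | $1$ | $\{x\}$; $\{x,w_d\}$ | $d$ |
| $P$ | $0$ | $\{x\}$; $\{x,w_{d+1}\}$ | $d-1$ |
| $P$ | $1$ | $\{w_{d-1}\}$; $\{w_d,w_{2d}\}$ | $0$ |
| $Q$ | $\le d$ | $\{q\}$ | $d$ |
| $Q$ | $\le d-1$ | $\{q'\}$ | $0$ |
| $R$ | $\le d$ | $\{r\}$ | $1$ |
| $R$ | $0$ | $\{r'\}$ | $0$ |

The third row uses $d\ge2$, as the edge $xy$ survives.

**No set $X\setminus\{x_i\}$ is blocking.** Choose $r_0$, which gives load $1$. In the triple $P_j,Q_j,R_j$, follow the loads

- $1\to d\to d\to1$ for $j<i$,
- $1\to0\to0\to0$ for $j=i$,
- $0\to d-1\to0\to0$ for $j>i$.

This gives a solution of size $K$ containing $X\setminus\{x_i\}$. In particular, $\mathrm{OPT}(H)=K$.

**The set $X$ is blocking.** Suppose a solution of size $K$ contains $X$. It spends exactly the cost on every piece, so the load after $R_0$ is $1$.

Assume the load before $P_j$ is $1$. In the comb case, only $x$ is chosen in $P_j$. In the triangle case, one more vertex $w_a$ is chosen. The component on its left forces $a\le d$, and the one on its right forces $a\ge d$. In both cases the load after $P_j$ is $d$. This forces $q_j$, so the load stays $d$. That in turn forces $r_j$, and the load returns to $1$.

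By induction, the only vertex chosen in $R_t$ is $r_t$, contradicting $r'_t\in X$.

Hence $X$ has a minimal blocking subset, and that subset contains $x_1,\dots,x_t$. ∎

### 6.3 Proofs of the Dichotomies

*Proof of Main Theorem 1.* Suppose item 3 fails. Being minor-closed, $\mathcal G$ then contains all combs $\mathrm{Comb}_s$ or all triangle paths $\mathrm{Tri}_s$. By Lemma 6.3 item 2 fails, and by Lemma 3.2 so does item 1. Thus each of items 1 and 2 implies item 3.

Item 3 implies item 4 by Lemma 6.2, and item 4 implies item 2 by Theorem 5.2. Finally, items 2 and 4 together imply item 1 by Lemma 4.3. ∎

*Proof of Theorem 1.1.* Suppose $\mathrm{mbs}_d(\mathcal G)\le b$ for all $d$. Main Theorem 1 with $d=2$ bounds $\mathrm{ed}$ on $\mathcal G$, so Lemma 4.3 gives the kernel.

Conversely, a kernel of size $O((d+|M|)^c)$ is, for each fixed $d$, a compression of size $O(|M|^c)$. By Lemma 3.2, $\mathrm{mbs}_d(\mathcal G)\le\max(c,2)$ for all $d$.

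For the last statement, take a center with $d$ legs of $d+1$ vertices each. Its optimum is $d$. Let $X$ consist of the $d$ vertices at distance two from the center. Deleting $X$ leaves a component with $d+1$ vertices, so $X$ is blocking. Moving any one vertex of $X$ a step towards the center gives a solution, so $X$ is minimal. ∎

## 7 The Smaller Kernel

Let $(G,d,k,M)$ be an instance of COC/$d$+pw-1. Let $m$ be the initial size of $M$, and put $p=d+m$. We assume $m\ge1$, since otherwise the instance can be solved directly. In this section, chunks have size at most two.

### 7.1 Reducing the Number of Edges

**Lemma 7.1.** *In polynomial time, one can compute an equivalent instance with the same $d$ and $|M|\le m$, together with an edge set $E_0$, such that:*

1. *$G-M$ is a caterpillar with at least two segments and empty remainder;*
2. *$G$ has $O(d^5m^3p)$ edges;*
3. *$E_0$ has $O(mp)$ edges, including all edges inside $M$, and each segment is incident with $O(p)$ edges outside $E_0$.*

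A *guard* is a new spine vertex with $d$ pendants. We join the spines of all components of $G-M$ into one, with a guard between consecutive components and at both ends. We increase $k$ by the number of guards. This is safe: every solution meets each guard or its pendants, and deleting the guards restores $G$ up to isolated vertices. Now $G-M$ is a caterpillar with empty remainder.

The *surplus* of $u\in M$ is $\sum_i\max(0,|N(u)\cap B_i|-1)$.

**Reduction Rule 2.** If $u\in M$ has surplus at least $p$, delete $u$ and decrease $k$ by one.

A solution avoiding $u$ contains all but at most $d-1$ neighbors of $u$. Its total excess on the segments is then at least $p-(d-1)>m$. By Lemma 4.1, every minimum solution contains $u$, so the rule is safe.

Call an interval $J$ a *conflict* of a chunk $Y$ if $N(Y)\cap B_J$ is blocking in $B_J$. A subinterval of a non-conflict is a non-conflict. Put $\tau=m+2d-1$.

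For each chunk $Y$, scan the segments from left to right, and repeatedly cut off the shortest initial interval that is a conflict of $Y$. Stop when none exists or when $\tau$ intervals have been found. In the latter case, call $Y$ *saturated*. For each interval $J$ found, mark its last segment. Also choose a blocking subset of $N(Y)\cap B_J$ of size at most two (Lemma 3.1), and mark the segments that meet it.

At most $3m^2\tau$ segments are marked. A *window* is a maximal interval of unmarked segments.

**Reduction Rule 3.** Compute this marking. If $u\in M$ has neighbors in at least $2d+1$ segments of a window $W$, delete the edges between $u$ and the $(d+1)$-st of these segments.

**Lemma 7.2.** *Reduction Rule 3 is safe.*

*Proof.* Let $G'$ be the new graph, and let $S$ be a minimum solution of $G'$. It suffices to find a solution of $G$ of size at most $|S|$. If $u\in S$, then $S$ is one. Assume $u\notin S$.

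First, $S$ meets every saturated chunk $Y$. Indeed, the $\tau$ disjoint conflicts found for $Y$ remain conflicts in $G'$, because edges to marked segments are untouched. If $S\cap Y=\emptyset$, then $S$ misses at most $2(d-1)$ neighbors of $Y$. So $S$ has positive excess on at least $\tau-2(d-1)=m+1$ of these intervals, contradicting Lemma 4.1.

Second, $W$ is not a conflict in $G$ of any unsaturated chunk $Y$. Indeed, $W$ lies either strictly before the last segment of one interval found for $Y$ and inside that interval, or in the part left over when the scan stopped. In both cases it is a subinterval of a non-conflict.

Thus $W$ is not a conflict of any chunk contained in $M\setminus S$. By Lemma 3.1, $B_W$ has a minimum solution $T$ containing $N_G(M\setminus S)\cap B_W$.

In $G'$, at most $d-1$ neighbors of $u$ lie outside $S$. So $W$ has segments $B_i$ and $B_j$, strictly left and strictly right of the affected segment, that each contain a neighbor of $u$ in $S$. These two neighbors lie in $T$, so they are its only vertices in $B_i\cup B_j$. All deleted edges join $u$ to $B_{[i+1,j-1]}$. Hence Lemma 5.1 applies in $G$, with $A=M$, to $S$ and $T\cap B_{[i,j]}$. ∎

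For stretches with no edges to $M$, we use the replacement based on essences due to Greilhuber & Sharma.

**Lemma 7.3** ([11, Lemmas 2.6, 2.12 and 6.2]). *Suppose $B_J$ has no neighbor in $M$. In polynomial time, one can compute a caterpillar $F'$ with at most $d^3$ segments and empty remainder such that substituting $F'$ for $B_J$ along the spine changes $\mathrm{OPT}(G)$ by exactly $\mathrm{OPT}(F')-|J|$.*

The equality comes from applying [11, Lemma 2.6] in both directions.

**Reduction Rule 4.** If a maximal interval $J$ without neighbors in $M$ has $|J|>d^3$, replace it using Lemma 7.3 and adjust $k$ accordingly.

**Reduction Rule 5.** If a spine vertex $v$ has more than $d$ pendants without neighbors in $M$, delete one of them.

Rule 5 is safe because $d$ such pendants remain, so some minimum solution of the reduced graph contains $v$. Neither rule moves the boundaries of any other segment.

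*Proof of Lemma 7.1.* Insert the guards, and apply each of Rules 2–5 exhaustively, in this order. Then append one more guard, so that there are at least two segments. All this takes polynomial time.

After Rule 3, each $u\in M$ has surplus less than $p$ and is adjacent to at most $3m^2\tau+2d(3m^2\tau+1)$ segments. So $O(dm^3p)$ edges leave $M$. By Rule 4, there are $O(d^4m^3p)$ segments. By Rule 5, each segment has at most $2d+1$ vertices besides pendants adjacent to $M$. This gives item 2.

For each $u\in M$ and each segment, put all but one of the edges between them into $E_0$. These are fewer than $mp$ edges. For each pendant incident with such an edge, add its edge to the spine. Also add the edges inside $M$. Each segment is then incident with at most $2m+2d+2$ other edges, which gives item 3. ∎

### 7.2 Cells and Plans

Take the instance from Lemma 7.1. We may assume $0\le k\le|V(G)|$. Put
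$$\ell=\lceil d^3m\sqrt p\,\rceil\qquad\text{and}\qquad\Lambda=d^4m^2\sqrt p .$$
Note that $p\le2dm\le2\ell$ and $dm\ell=O(\Lambda)$.

Group the segments from left to right into *cells*. A cell is complete once it has at least two segments and is incident with at least $\ell$ edges outside $E_0$. Leftover segments join the last cell, or form the only cell. The number of cells is
$$h=O(1+d^5m^3p/\ell)=O(\Lambda/d^2).$$

The spine edges between consecutive cells are the *links*. We add them to $E_0$, so that $|E_0|=O(\Lambda)$. The *record* of a cell lists its $O(\ell)$ incident edges outside $E_0$.

Let $T$ be a minimum solution of a cell $C$. The *end components* of $C-T$ are the components containing the first and the last spine vertex. An end component is empty if that vertex is in $T$. The set $T$ contains a spine vertex, since otherwise $C-T$ would be connected with at least $2d$ vertices. So the two end components are disjoint.

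A *label* is a pair $(\alpha,\beta)\in\{0,\dots,d\}^2$. A label of $C$ *fits* a set $I\subseteq M$ if $C$ has a minimum solution that contains $N(I)\cap C$ and whose end components have at most $\alpha$ and $\beta$ vertices, respectively.

**Lemma 7.4.** *A label fits $I$ if and only if it fits $\emptyset$ and every chunk contained in $I$. Whether a label fits a given set can be tested in polynomial time.*

*Proof.* Form a caterpillar $C^+$ from $C$ by adding $d-\alpha$ pendants at the first spine vertex and $d-\beta$ at the last. The solutions of $C^+$ of size $\mathrm{OPT}(C)$ are exactly the minimum solutions of $C$ that obey the two size bounds. So the label fits $I$ if and only if $\mathrm{OPT}(C^+)=\mathrm{OPT}(C)$ and $N(I)\cap C$ is not blocking in $C^+$. This can be tested in polynomial time, and Lemma 3.1 gives the first statement. ∎

**Definition 7.5 (Plan).** A *plan* $\pi$ selects a set $I\subseteq M$, declares each cell *open* or *closed*, and gives each closed cell a label.

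The graph $G_\pi$ is obtained by replacing each closed cell with label $(\alpha,\beta)$ by two disjoint paths, on $\alpha$ and $\beta$ vertices. These paths take over the left and the right link of the cell, respectively. A link is dropped if it would end on an empty path.

The plan is *feasible* if $G_\pi$ has a solution $S_0$ that avoids the new paths and satisfies
$$S_0\cap M=M\setminus I\qquad\text{and}\qquad|S_0|+\sum_{C\text{ closed}}\mathrm{OPT}(C)\le k .$$

**Lemma 7.6.** *The instance is a yes-instance if and only if there is a feasible plan whose labels all fit $I$. In that case, there is such a plan with at most $dm$ open cells.*

*Proof.* ($\Rightarrow$) Let $S$ be a minimum solution, and put $I=M\setminus S$. The cells form a tight family. Open the dirty cells, of which there are at most $dm$ by Lemma 4.1. Label each clean cell $C$ with the sizes of the end components of $C-S$. These labels fit $I$.

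No surviving vertex of a clean cell has a neighbor in $I$. So exchanging its end components for paths of the same sizes, and discarding its other components, enlarges no component of $G-S$. Hence the part of $S$ outside the closed cells witnesses feasibility.

($\Leftarrow$) Let $S_0$ witness feasibility. For each closed cell $C$, let $T_C$ witness that its label fits $I$. Then $S=S_0\cup\bigcup_C T_C$ has size at most $k$.

A component of $C-T_C$ that is not an end component has no neighbor outside $S$, and it has at most $d$ vertices. In any other component of $G-S$, exchange the end components for the corresponding paths. This gives a connected subgraph of $G_\pi-S_0$ that is at least as large. So that component also has at most $d$ vertices. ∎

### 7.3 The Kernelization Algorithm

We need two known tools. The first follows by Hall's theorem from the explicit unbalanced expanders of Guruswami, Umans & Vadhan.

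**Lemma 7.7** (follows from [12]). *Fix $\delta>0$. Given $2\le K\le n$, one can construct in time polynomial in $n$ a bipartite graph with $n$ left vertices, left degree $(\log n)^{O(1)}$, and at most $K^{1+\delta}(\log n)^{O(1)}$ right vertices, in which every set of at most $K$ left vertices can be matched into the right side.*

The second is the quasilinear form of the Cook–Levin theorem.

**Lemma 7.8** ([6, 16]). *Fix a nondeterministic multitape Turing machine running in time $n(\log n)^{O(1)}$. Given $n$, one can construct in time polynomial in $n$ a 3-CNF formula of size $n(\log n)^{O(1)}$ with $n$ designated variables, such that an assignment to these extends to a satisfying assignment exactly when the machine accepts it.*

*Proof of Main Theorem 2.* We express the existence of a plan as a constraint satisfaction instance in which every constraint involves two variables. Its *weight* is the sum of the domain sizes. Below, $\tilde O$ hides powers of $\log p$.

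Apply Lemma 7.7 with $\delta=\varepsilon/3$, $K=2dm$ and $n=h+K$. Identify the cells with $h$ of the left vertices, and call the right vertices *slots*. Each cell is adjacent to $\tilde O(1)$ slots, and there are $\tilde O((dm)^{1+\delta})$ slots. Give each vertex of $G$ a name of $O(\log p)$ bits that also specifies its cell, if it has one.

**Describing a plan.** We introduce the following variables.

- For each chunk $Y$, there is a Boolean variable $z_Y$. These define $I=\{u\mid z_{\{u\}}=1\}$.
- For each cell $C$, there is a variable $y_C$. Its value is either a label that fits $\emptyset$, in which case $C$ is closed, or a slot adjacent to $C$, in which case $C$ is open.
- For each cell $C$, there are $O(d+\log p)$ Boolean variables that spell out $y_C$, with labels written in unary.
- For each slot, there is a *register* of $\tilde O(\ell)$ Boolean variables. All records are padded to this length.

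We impose three kinds of constraints.

1. If $y_C$ is a label that does not fit the chunk $Y$, then $z_Y=0$.
2. If $y_C$ is a slot, then each bit of its register equals the corresponding bit of the record of $C$.
3. Each bit spelling out $y_C$ agrees with $y_C$.

Each of these constraints involves $y_C$ and one Boolean variable. In particular, the records appear only in the constraints, so they add no weight.

**Checking feasibility.** Consider a machine whose input has a fixed part and a variable part. The fixed part consists of $d$, $k$, $M$, $E_0$ and the values $\mathrm{OPT}(C)$. The variable part consists of the bits $z_{\{u\}}$, the spelled-out values, and the registers. The input length is
$$\tilde O\big(\Lambda+hd+(dm)^{1+\delta}\ell\big)=\tilde O\big(\Lambda(dm)^\delta\big).$$

Every edge of $G$ with no end in a closed cell lies in $E_0$ or in the record of an open cell. Under constraints 2 and 3, those records are in the registers that the open cells point to. So the machine can build the vertex and edge lists of $G_\pi$ with a constant number of sorts and scans.

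It then guesses $S_0$ and, for each remaining vertex, a color of $O(\log p)$ bits. It checks that adjacent remaining vertices have equal colors and that no color is used more than $d$ times. Such a coloring exists exactly when $S_0$ is a solution of $G_\pi$. It also checks the other conditions on $S_0$ in Definition 7.5. All checks again take a constant number of sorts and scans, so with merge sort the machine runs in quasilinear time.

Apply Lemma 7.8 and substitute the fixed part of the input. Add clauses expressing $z_{\{u,v\}}=z_{\{u\}}\wedge z_{\{v\}}$ for all distinct $u,v\in M$. Represent each clause by a new variable that ranges over its at most seven satisfying assignments and must agree with each of its Boolean variables.

**Correctness.** A satisfying assignment describes a feasible plan. Its labels fit $I$ by constraint 1 and Lemma 7.4. So we have a yes-instance by Lemma 7.6.

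Conversely, a yes-instance has such a plan with at most $dm$ open cells. Match these cells to distinct adjacent slots, and write their records into the corresponding registers. The machine accepts, so this extends to a satisfying assignment.

Since $dm\le p^2$, the total weight is
$$O(m^2)+\tilde O(hd^2)+\tilde O\big(\Lambda(dm)^\delta\big)=O(\Lambda p^\varepsilon).$$

**Returning to COC.** Build a graph $\Gamma$ with one vertex for each pair of a variable and one of its values. Join two vertices if they belong to the same variable or jointly violate a constraint. If there are $\nu$ variables, the constraints are satisfiable exactly when $\Gamma$ has an independent set of size $\nu$. Equivalently, $\Gamma$ has a vertex cover of size $k'=|V(\Gamma)|-\nu$.

Attach $d-1$ pendants to every vertex of $\Gamma$ to obtain $G'$. A vertex cover of $\Gamma$ is a solution of $G'$. Conversely, for every edge of $\Gamma$, a solution of $G'$ meets one of the two stars at its ends. So it yields a vertex cover of $\Gamma$ that is no larger.

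We output $(G',d,k',V(\Gamma))$. The construction takes polynomial time, and $G'$ has
$$O(d\Lambda p^\varepsilon)=O\big(d^5m^2(d+m)^{1/2+\varepsilon}\big)$$
vertices. ∎

## 8 Problem Definitions

> **COC/$d$+dist-to-$\mathcal G$**
>
> *Input:* A graph $G$, integers $d\ge1$ and $k$, and a modulator $M$ of $G$ to $\mathcal G$.
>
> *Parameter:* $d+|M|$.
>
> *Question:* Does $G$ have a solution with at most $k$ vertices?

Fixing $d$ gives $d$-COC/dist-to-$\mathcal G$, with parameter $|M|$. Taking $\mathcal G$ to be the caterpillar forests gives COC/$d$+pw-1 and $d$-COC/pw-1. The names follow [11].
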